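\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Austere submanifolds of rank four and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Vlachos obtained austere submanifolds of codimension two and
rank four from $2$-isotropic surfaces. Among those with rulings of
codimension two, they characterized their examples by the existence of a
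totally geodesic cross section. We drop that hypothesis and classify locally
all substantial austere submanifolds with this codimension, rank and ruling.
Apart from helicoids, they come from a twistor construction that works over
complex manifolds of any dimension. We also give a Weierstrass type
parametrization of a class of austere submanifolds of codimension two in every
even rank. For all even $\rho\geq4$ and all $n>\rho$, this class contains
properly embedded copies of $\R^n$ of rank $\rho$ that are nowhere Kaehler and
nowhere a product.
\end{abstract}

A Euclidean submanifold $F\colon M^n\to\R^N$ is \emph{austere} when the
spectrum of every shape operator $A_\xi$ is symmetric about the origin. Harvey
and Lawson \cite{HL} arrived at this condition by asking when the normal
bundle is special Lagrangian in $\C^N$. Its strength depends on the
\emph{rank} $\rho$, the codimension in $TM$ of the relative nullity
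$\Delta=\bigcap_\xi\ker A_\xi$. For $\rho=2$ it amounts to minimality, whereas
in higher rank it is overdetermined. Minimal immersions of Kaehler manifolds
satisfy it \cite{DR}, so the interest lies in examples that are not Kaehler.

The three-dimensional case was settled by Bryant \cite{Br}, and the case of
rank two by Dajczer and Florit \cite{DF}. Ionel and Ivey \cite{II1},
\cite{II2} studied dimension four and described the examples ruled by planes
in terms of helicoids and of curves in twistor spaces. Building on \cite{DV1},
Dajczer and Vlachos \cite{DV2} associated to each $2$-isotropic surface $g$ in
$\R^{n+2}$ an $(n-2)$-ruled austere submanifold $F_g$ of dimension $n$ and
rank four. They proved a converse under the assumption that there is a totally
geodesic cross section orthogonal to the rulings. In rank above four there are
Bryant's generalized helicoids, cones over isoparametric focal submanifolds
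and the examples of Ge and Zhou (see the survey \cite{GZ}), but these depend
on finitely many parameters.

Here we extend both halves of the main theorem of \cite{DV2}. The construction
is carried to every even rank, and the converse is proved with no assumption
on cross sections.
\vspace{1ex}

Throughout, manifolds are connected, $\<\,,\,\>$ is extended complex
bilinearly, and a subspace is \emph{isotropic} if $\<\,,\,\>$ vanishes on it.
Let $L$ be a complex manifold of complex dimension $d$, and write
$\p_j=\p/\p z_j$ in local coordinates. For a smooth subbundle
$E\subset L\times\C^N$, let $\p E$ and $\bp E$ be the spans of the derivatives
$\p_je$ and $\bp_je$, respectively, of its local sections. Both contain $E$.
We call $(E,c)$ an \emph{admissible pair} if $E$ is isotropic,
$c\colon L\to\R^N$ is smooth, and
\[
\text{(a) }\ \p E\subset E\oplus\bar E,\qquad
\text{(b) }\ \bp E\text{ is isotropic},\qquad
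\text{(c) }\ \<\p_jc,E\>=0\ \text{ for all }j.
\]
Conditions of this kind are familiar from the twistor theory of harmonic maps
\cite{ES}. Let $V\subset L\times\R^N$ be the real subbundle orthogonal to $E$,
and define $F\colon V\to\R^N$ by
\begin{equation}\label{param}
F(z,v)=c(z)+v.
\end{equation}

\begin{theorem}\label{main1}
Let $(E,c)$ be an admissible pair with $E$ of rank $k>d$. Then, on its set of
regular points, $F$ is an austere submanifold of codimension $2(k-d)$ with
rulings of codimension $2d$.
\end{theorem}

The submanifolds $F_g$ are a special case. A minimal surface $g$ is
$2$-isotropic when $g_z,g_{zz},g_{zzz}$ span an isotropic space. Let
$f_1,f_2,f_3$ be obtained from these vectors by Hermitian orthogonalization,
and take $E=\spa\{f_1,\bar f_2\}$. Then $\p E\subset E\oplus\bar E$ and
$\bp E\subset\spa\{f_1,\bar f_2,\bar f_3\}$. Hence $(E,g)$ is admissible, and
it yields $F_g$. A second source of pairs, for any $d$, is a holomorphic
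subbundle $\bar E$ with $\p\bar E$ isotropic, together with a map $c$ such that
$\<c,\cdot\>$ is a holomorphic section of $\bar E^*$.

The classification requires one more family. Let $P\subset\R^N$ be an affine
subspace. Let $\mathfrak m$ be a two-dimensional space of Killing fields, all
reversed by the reflection in $P$, such that
$[[\mathfrak m,\mathfrak m],\mathfrak m]\subset\mathfrak m$. We call the
regular part of the map $(K,x)\in\mathfrak m\times P\mapsto\exp(K)x$ a
\emph{helicoid}. For one Killing field instead of two, compare \cite{BDJ} and
\cite{Br}. The reflection in any ruling preserves a helicoid and reverses its
normal vectors along that ruling, so helicoids are austere (cf.\ \cite{IST}).

\begin{theorem}\label{main2}
Let $F\colon M^n\to\R^{n+2}$, $n\geq4$, be an austere $(n-2)$-ruled
submanifold of rank four on an open dense subset. Assume that $F$ is
substantial, that is, not contained in a hyperplane. Then each point of an open
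dense subset of $M^n$ has a neighborhood on which $F$, with its rulings, is
either
\begin{itemize}
\item[(i)] given by \eqref{param} for an admissible pair with $d=1$ and $k=2$,
or
\item[(ii)] part of a helicoid.
\end{itemize}
If the rulings are complete, then the helicoid in (ii) is congruent to
\begin{equation}\label{double}
\big(\ell(\theta_1,\theta_2),\,t_1e^{i\theta_1},\,t_2e^{i\theta_2},\,u\big)
\in\R^2\times\C^2\times\R^{n-4}
\end{equation}
for some $\ell\in GL(2,\R)$.
\end{theorem}

For $n=4$ this agrees with \cite{II2}, where \eqref{double} already appears.
The converse in \cite{DV2} is a consequence, as we check after the proof. That
converse should be read with the cross section substantial, since the plane
$t_1=t_2=u=0$ is a totally geodesic orthogonal cross section of
\eqref{double}. We do not claim that every admissible pair comes from
holomorphic data. The next result describes a class, in every even rank, that
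does.
\vspace{1ex}

Let $\phi\colon L\to\C^n$ be a holomorphic immersion with
$\<d\phi,d\phi\>=0$. These are the Weierstrass data of the minimal Kaehler
submanifolds of $\R^n$; see \cite{APS}. Let $h$ be any holomorphic function on
$L$, and set
\begin{equation}\label{nu}
\nu=\big(1-\<\phi,\phi\>,\,i(1+\<\phi,\phi\>),\,2\phi\big)\colon L\to\C^{n+2}.
\end{equation}
With subscripts denoting derivatives, let $M_{\phi,h}$ be the set of
$(z,x)\in L\times\R^{n+2}$ such that
\begin{equation}\label{env}
\<x,\nu\>=h,\qquad\<x,\nu_j\>=h_j\quad(1\leq j\leq d),
\end{equation}
and $\det(\<x,\nu_{jk}\>-h_{jk})\neq0$. The equations \eqref{env} are linear
in $x$, so they give an explicit parametrization with no integration.

\begin{theorem}\label{main3}
The projection $M_{\phi,h}\to\R^{n+2}$ is an austere immersion of dimension
$n$ and rank $2d$ for which, at each point, $A_\xi^2$ is the same for all unit
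normals $\xi$. Conversely, any submanifold $M^n$ of $\R^{n+2}$ of constant
positive rank with this last property is locally congruent to some
$M_{\phi,h}$.
\end{theorem}

For $d=1$ these are the minimal Wintgen ideal submanifolds of codimension two,
whose relation to isotropic curves is known; see \cite{DF}, \cite{DT} and
\cite{LMWX}. Formula \eqref{nu} is the basic step in the representation of
Dajczer and Gromoll \cite{DG}. The shape operators computed in \cite{DV2} show
that no $F_g$ belongs to this class. The class has complete members in all
even ranks, as follows.

\begin{theorem}\label{main4}
Let $\rho\geq4$ be even and $n>\rho$, and set $d=\rho/2-1$ and $m=n-\rho+4$.
There are entire, and even polynomial, maps $a\colon\C\to\C^m$ whose values
span $\C^m$, with $\<a,a\>=\<a',a'\>=0$ and $a\wedge a'$ nowhere zero. For any
such $a$ and any entire function $h$, the set
\[
M=\big\{(\zeta,y)\in\C^d\times\R^m:
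\<y,a(\zeta_1)\>=h(\zeta_1)+\zeta_2^2+\dots+\zeta_d^2\big\}
\]
is a properly embedded austere submanifold of $\R^{n+2}$, diffeomorphic to
$\R^n$ and of constant rank $\rho$. No open subset of $M$ is Kaehler or a
nontrivial Riemannian product.
\end{theorem}

These examples also arise from Theorem \ref{main1} with $\bar E$ holomorphic.
For $\rho=4$ they are complete members of family (i) other than the $F_g$.
Their defining function is a harmonic morphism, so their minimality follows
from \cite{BE}, and related harmonic morphisms are constructed in \cite{BW}.
The point here is their austerity.

\section{The proofs}

We start with formulas valid for any map \eqref{param}, where $V$ is a
subbundle of $L\times\R^N$ with orthogonal complement $U$. Superscripts denote
orthogonal projections, and $\perp$ refers to the normal space $\Nc$ of $F$.
For $X\in T=T_zL$ put
\[
B_Xv=(Xv)^U,\qquad Z_vX=(Xc)^U+B_Xv,
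\]
where $v$ is extended to a local section. Thus $Z_v$ and $Bw$ belong to
$\operatorname{Hom}(T,U)$, we have $Z_{v+w}=Z_v+Bw$, and $F$ is regular where
$Z_v$ is injective. There, the lift $X^h$ of $X$ to the distribution $\Hc$
orthogonal to the rulings satisfies $F_*X^h=Z_vX$. We identify $T$, $\Hc$ and
$\im Z_v$, so that $U=\Hc\oplus\Nc$.

Let $D_X$ be the $U$-component of the derivative along $X^h$. For vector
fields $X,Y$ on $L$ and $w,w'\in V$, the second fundamental form is given by
\[
\al(w,w')=0,\qquad\al(X,w)=(B_Xw)^\perp,\qquad\al(X,Y)=(D_XZY)^\perp,
\]
and
\begin{equation}\label{sym}
D_XZY-D_YZX=Z[X,Y].
\end{equation}
If $W$ is a section of $V$ over $L$, then
\begin{equation}\label{lift}
X^h\<v,W\>=\<v,XW\>-\<Xc,W\>.
\end{equation}
In particular, $D_XZY$ is an affine function on each ruling.

\begin{proof}[Proof of Theorem \ref{main1}]
We have $U\otimes\C=E\oplus\bar E$. By (a), $\<\p_jv,E\>=0$ for all sections
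$v$ of $V$. Together with (c), this says that $B_{\p_j}$ and $Z\p_j$ take
values in $E$. By (b), $\bp E\subset E^\perp=E\oplus(V\otimes\C)$. Hence
$D_{\bp_l}Z\p_j\in E$ and, by conjugation, $D_{\p_j}Z\bp_l\in\bar E$. These
two vectors agree by \eqref{sym}, so
\begin{equation}\label{harm}
D_{\bp_l}Z\p_j=0.
\end{equation}
Write $\bp E=E\oplus K$ with $K\subset V\otimes\C$. Since $K$ is isotropic,
$V\otimes\C=K\oplus\bar K\oplus V^0$, where $V^0$ is orthogonal to
$K\oplus\bar K$. If $w\in K\oplus V^0$, then
$\<B_{\bp_j}w,e\>=-\<w,\bp_je\>=0$ for all sections $e$ of $E$. As
$B_{\bp_j}w\in\bar E$, it vanishes. Therefore $V^0\subset\Delta\otimes\C$, and
the isotropic space $T'=\spa\{Z\p_j\}\oplus K$ satisfies
$\al(T',\bar T')=0$. So $T'$ defines an orthogonal complex structure on the
complement of $V^0$ that anticommutes with every shape operator. This gives
austerity.
\end{proof}

Until the end of the proof of Theorem \ref{main2}, let $F$ be as in that
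statement. We work locally where the rank is four, and $L$ is the space of
rulings. Thus $T$ and $\Nc$ are planes and $\dim U=4$. Let $\mathsf g$ be the
metric of $\Hc$ and let $b=\al|_{\Hc\times V}$. For $\xi\in\Nc$ and
$X,Y\in\Hc$ put
\[
S_\xi(X,Y)=\<\al(X,Y),\xi\>,\qquad
G_\xi(X,Y)=\sum_j\<b(X,w_j),\xi\>\<b(Y,w_j),\xi\>,
\]
where $\{w_j\}$ is an orthonormal basis of $V$. For symmetric forms on a plane
write $\{Q,Q'\}=Q_{11}Q'_{22}+Q_{22}Q'_{11}-2Q_{12}Q'_{12}$. The vanishing of
this expression does not depend on the basis, real or complex. The conditions
$\tr A_\xi=\tr A_\xi^3=0$ are equivalent to
\begin{equation}\label{aus}
\{S_\xi,\mathsf g\}=\{S_\xi,G_\xi\}=0.
\end{equation}
For a fixed ruling, let $\Ac\subset\operatorname{Hom}(T,U)$ be the span of all
the $Z_v$. It contains every $Bw$. We use repeatedly the following
observation.
\begin{itemize}
\item[(O)] If $\xi$ is normal at $v$ and $\<Bw,\xi\>=0$, then $\xi$ is normal
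along the line $v+tw$, and the form $\<b,\xi\>=\<B,\xi\>$ on $T\times V$ is
constant along it.
\end{itemize}

\begin{lemma}\label{onto}
We have $b(X,\cdot)\neq0$ for all $0\neq X\in\Hc$, and $\Delta\subset V$.
Moreover, $b$ spans $\Nc$ on an open dense subset.
\end{lemma}

\begin{proof}
Suppose that $b(X_2,\cdot)=0$, with $X_1,X_2$ orthonormal. Since $\rho>2$ we
have $b\neq0$, so \eqref{aus} gives $\al(X_2,X_2)=0$. Then $\al$ vanishes on
the hyperplane $V\oplus\R X_2$. The kernel of $\al(X_1,\cdot)$ in that
hyperplane lies in $\Delta$, so $\rho\leq3$, which is false. The first
assertion follows, and it implies $\Delta\subset V$. Thus $\Delta$ has
codimension two in $V$, and $\dim\Ac\geq3$.

Suppose now that $b$ spans only a line on an open set, and let $\xi_0$ be a
unit normal orthogonal to it. Then $\Ac T$ is the three-dimensional space
$U'=U\cap\xi_0^\perp$, and $\xi_0$ is a function on $L$ by (O). The map
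$\omega=-d\xi_0$ takes values in $U'$, and
$S_{\xi_0}(X,Y)=\<\omega X,Z_vY\>$. If $S_{\xi_0}$ vanished on an open set,
then $\xi_0$ would be constant there. Being real analytic, $F$ would not be
substantial. So we may assume that the traceless form $S_{\xi_0}$ is nonzero,
hence nondegenerate, and that $\omega$ is injective.

Identify $T$ with the Euclidean plane $\omega(T)\subset U'$. Each $Z\in\Ac$
becomes a pair $(\sigma,\beta)$ formed by a symmetric endomorphism and a
covector. For $Z=Z_v$ we have $S_{\xi_0}=\sigma$ and
$\mathsf g=\sigma^2+\beta\otimes\beta$. By \eqref{aus}, the identity
\[
\tr\sigma\det\sigma+\sigma(\beta^*,\beta^*)=0
\]
holds on all of $\Ac$, where $\beta^*$ is the vector dual to $\beta$ rotated
by a right angle. Thus $\sigma$ is never the identity. Since $\dim\Ac\geq3$,
there is an element $(0,\beta_0)\in\Ac$ with $\beta_0\neq0$. Take $X_0,X_1$
orthonormal with $\beta_0(X_0)=0$. Replacing $\beta$ by $\beta+t\beta_0$ in
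the identity gives
\[
\sigma(X_0,X_0)=0\quad\text{and}\quad\beta(X_0)\,\sigma(X_0,X_1)=0
\quad\text{on }\Ac.
\]
Since $\sigma$ is generically nondegenerate, $\beta(X_0)=0$ on $\Ac$. Then
$\Ac X_0$ is the line $\R X_1$, and so $b(X_0,\cdot)=0$. This is a
contradiction.
\end{proof}

From now on we work where $b$ spans $\Nc$, so that $\Ac T=U$. Let $V^1$ be the
plane $V\cap\Delta^\perp$. Choose isotropic vectors $\ep\in\Hc\otimes\C$ and
$W\in V^1\otimes\C$ with $\<\ep,\bar\ep\>=\<W,\bar W\>=1$, and put
\[
s=\al(\ep,\ep),\qquad\nu=\al(\ep,W),\qquad\eta=\al(\ep,\bar W).
\]
Since $G_\xi(\ep,\ep)=2\<\nu,\xi\>\<\eta,\xi\>$, the conditions \eqref{aus}
become $\al(\ep,\bar\ep)=0$ and
\[
\bar s\,\nu\,\eta+s\,\bar\nu\,\bar\eta=0
\]
in the symmetric algebra of $\Nc\otimes\C$. If $s,\nu,\eta$ are nonzero, unique
factorization shows that conjugation permutes the lines spanned by
$\bar s,\nu,\eta$. So either all three lines are real, or one is real and the
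other two are conjugate. We may change the phases of $\ep$ and $W$, and we may
replace $W$ by $\bar W$, which exchanges $\nu$ and $\eta$. Hence, near each
point of an open dense subset, one of the following cases holds for smooth
$\ep$ and $W$.
\begin{enumerate}
\item $\eta=0$, and then $\nu\wedge\bar\nu\neq0$.
\item $s=0$.
\item $\nu$ and $\eta$ are real, and $s\neq0$ is imaginary.
\item $s\neq0$, $\nu\wedge\bar\nu\neq0$, and $\eta=\lambda\bar\nu$ with
$\lambda\neq0$.
\item $\eta\neq0$ is real, $\nu\wedge\bar\nu\neq0$, and $s=2i\tau\nu$ with
$\tau\neq0$ real.
\end{enumerate}
The next three lemmas exclude the last three cases.

\begin{lemma}
Case 3 does not occur.
\end{lemma}

\begin{proof}
In this case there are orthonormal frames $X_1,X_2$ of $\Hc$ and $w_1,w_2$ of
$V^1$ such that
\[
\al(X_j,X_j)=0,\qquad\al(X_1,X_2)\neq0,\qquad b(X_j,w_k)=\delta_{jk}\eta_j,
\]
where $\eta_1,\eta_2$ is a basis of $\Nc$. Let $\xi_1,\xi_2$ be the dual
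basis. Up to scale, these are the only normals for which $\<b,\xi\>$ has rank
one, and the kernels of the two forms in $T$ are $\R X_2$ and $\R X_1$,
respectively. By (O), the line $\R X_2\subset T$ is constant in the directions
of $\R w_2\oplus\Delta$, and $\R X_1$ is constant in the directions of
$\R w_1\oplus\Delta$.

We claim that $\R X_2$ is also constant in the direction of $w_1$. At a given
point $v$ write $Bw_1=(C,\theta_1\eta_1)$ with respect to $U=\Hc\oplus\Nc$,
where $\theta_1=\<X_1,\cdot\>$. Then $Z_{v+tw_1}=(I+tC,\,t\theta_1\eta_1)$.
The vector $X(t)=(I+tC)X_2$ satisfies $B_{X(t)}w_1=Z_{v+tw_1}CX_2$, so
$b(X(t),w_1)=0$ at $v+tw_1$. By continuity, $X(t)$ spans the line $\R X_2$ at
that point, and hence it is orthogonal there to $X_1$. In homogeneous form,
\[
\<(r+tC)X_1,(r+tC)^2X_2\>+t^2|\eta_1|^2\,\theta_1\big((r+tC)X_2\big)=0
\]
for all $r,t\in\R$. Write $CX_2=c_1X_1+c_2X_2$ and take $r=-c_2$, $t=1$. We
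get $c_1\big(|(r+C)X_1|^2+|\eta_1|^2\big)=0$. Thus $c_1=0$, which proves the
claim.

By symmetry, both lines are constant along the rulings, so they are spanned by
vector fields $Y_1,Y_2$ on $L$. Put $U_j=\Ac Y_j$. The vector $\xi_1(v)$ is
orthogonal to $U_2$ for every $v$. Its direction is not constant, since it
ceases to be normal along $v+tw_1$. Hence $\dim U_2\leq2$, and likewise
$\dim U_1\leq2$. So $U=U_1\oplus U_2$. The map
$v\mapsto([Z_vY_1],[Z_vY_2])$ into the product of the projective lines of
$U_1$ and $U_2$ has differential $(b(Y_1,\cdot),b(Y_2,\cdot))$, so it is open.
Since $Z_vY_1\perp Z_vY_2$, we obtain $U_1\perp U_2$.

Let $\Omega_X\colon U_1\to U_2$ be the off-diagonal part of the connection of
$U$. From $\al(Y_1,Y_1)=0$ we have $\Omega_{Y_1}Z_vY_1\in\R Z_vY_2$, and
openness gives $\Omega_{Y_1}=0$. In the same way $\Omega_{Y_2}=0$. Thus both
$U_j$ are parallel, and $\al(Y_1,Y_2)\in U_1\cap U_2=0$. This is a
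contradiction.
\end{proof}

\begin{lemma}
Case 4 does not occur.
\end{lemma}

\begin{proof}
The vector $\p=\ep-\lambda\bar\ep$ satisfies $b(\p,\bar W)=0$. By Lemma
\ref{onto} it is not a multiple of a real vector, so $|\lambda|\neq1$. We have
$b(\p,W)=(1-|\lambda|^2)\nu$ and $p=\<\p,\p\>\neq0$. Since
$G_\xi(\p,\p)=0<G_\xi(\p,\bp)$ for $\xi\neq0$, equations \eqref{aus} say that
\begin{equation}\label{imag}
\al(\p,\bp)=0\quad\text{and}\quad\al(\p,\p)/p\ \text{ is a nonzero imaginary
vector}.
\end{equation}
These statements are unaffected by rescaling $\p$.
\vspace{1ex}

\noindent\emph{Step 1: $Bu\in\R Z_v$ for all $u\in\Delta$, and hence
$\dim\Ac=3$.} Write $Bu=Z_vK$ with $K\in\operatorname{End}T$, and extend $u$
to a section of $\Delta$. The Codazzi equation gives
$b(KX,w)=b(X,\nabla_wu)$ for $w\in V$. Hence $b(K\p,\bar W)$ lies in
$\C\nu\cap\C\bar\nu=0$, and so $K\p=k\p$ for some $k\in\C$. Along $v+tu$ the
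plane $\Nc$, the form $b$ and the line $\C\p$ are constant. There $p$ becomes
$(1+tk)^2p$, while $S_\xi(\p,\p)$ is affine in $t$. For a suitable $\xi$,
their quotient is a nonzero rational function that is imaginary for real $t$.
If $k\neq0$, its only pole is $-1/k$, which must then be real. Thus $K=kI$
with $k\in\R$.
\vspace{1ex}

\noindent\emph{Step 2: $\Delta=\ker B$, and $\C\p$ is constant along the
rulings.} The determinant of $b(\cdot,w)\colon\Hc\to\Nc$ is a nonzero multiple
of $|w^1|^2$, where $w^1$ is the $V^1$-component of $w$. Therefore the
$4\times4$ determinant $\det(Z_v,Bw)$ equals $\delta(v)|w^1|^2$ with
$\delta(v)\neq0$. Given $0\neq X\in T$, Step 1 provides $0\neq\xi\in U$
orthogonal to $\Ac X$. Then $\<ZY,\xi\>=\vartheta(Z)\theta(Y)$ for $Z\in\Ac$,
where $\ker\theta=\R X$ and $0\neq\vartheta\in\Ac^*$. Note that
$\det(Z,Z')=0$ whenever $Z,Z'\in\ker\vartheta$.

Suppose that $Z_v\in B(V)$. After moving the origin of the ruling,
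$Z_v=Bv$ and $\Delta=\ker B\oplus\R v$. Let primes denote projection onto the
three-dimensional complement of $\ker B$. Then $\det(Bv,Bw)$ is a function of
$v$ times $|v'\wedge w'|^2$. By symmetry in $v$ and $w$, that function is a
nonzero constant, and the identity extends to all $v,w$. This is impossible,
since $\dim\ker\vartheta=2$.

Thus $Z_v\notin B(V)$, and $\Delta=\ker B$. Since $\det(Z_v,Bw)$ is unchanged
when a multiple of $w$ is added to $v$, the function $\delta$ is constant, and
the identity holds for all $v$. If $\vartheta\circ B\neq0$, we could find $v$
and $0\neq w\in V^1$ with $Z_v,Bw\in\ker\vartheta$, a contradiction. So $\xi$
is orthogonal to the image of $B$, and $\<Z_v\,\cdot,\xi\>$ is a nonzero
multiple of $\theta$. Two independent choices of $X$ give two independent
vectors $\xi$. Hence the image of $B$ spans a plane, and this plane projects
isomorphically onto $\Nc$. It follows that $B_\p\bar W=0$, an equation that
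does not involve $v$.
\vspace{1ex}

\noindent\emph{Step 3: the contradiction.} We may now take $\p=\p/\p z$ for a
complex coordinate $z$ on $L$, and $W$ a section over $L$. Put
$w=\<v,\bar W\>$. Then
\[
B_\p v=we,\qquad Z:=Z_v\p=a+we,\qquad p=\<Z,Z\>,
\]
where $a,e,\bar a,\bar e$ is a frame of $U\otimes\C$ over $L$. Write $D=D_\p$
and $\bar D=D_{\bp}$. By \eqref{lift}, $X^hw$ equals $\<W,X\bar W\>w$ plus a
function independent of $w$ and $\bar w$. Hence $S=DZ$ and $\bar DZ$ are
independent of $\bar w$ and of degree at most one in $w$. The vector
$\bar DZ$ is real by \eqref{sym}, so it is independent of $w$. By
\eqref{imag} it lies in $\spa\{Z,\bar Z\}$ for every $w$. Therefore
$\bar DZ=0$ and $\bp^hp=0$.

Split $S=S'+S''$ along $\spa\{a,e\}\oplus\spa\{\bar a,\bar e\}$. By
\eqref{imag},
\[
\big(S'/p+\overline{S''/p}\,\big)\wedge(a+we)=0.
\]
Differentiating in $\bar w$ and then in $w$ shows that $S''/p$ is independent
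of $w$. Consequently
\[
S=ip\chi+\mu Z,
\]
where $\chi\neq0$ is real and independent of $w$, and $\mu$ is a polynomial in
$w$ of degree at most one. As $e$ is not a multiple of a real vector, the
coefficient of $w^2$ shows that $\<e,e\>=0$ and that $\mu$ is independent of
$w$. Moving $v$ along $\Delta$ changes $S$ by a multiple of $e$ that is
independent of $w$. For the same reason, this changes neither $\mu$ nor
$\chi$. So both are defined on $L$.

The $V$-components of $\p^hZ$ and $\bp^hZ$ are $-\<Z,e\>\bar W$ and
$-\<Z,\bar e\>W$. Hence
$[\bp^h,\p^h]=\<\bar Z,e\>\bar W-\<Z,\bar e\>W$, and the derivative of $Z$
along this field is $-\<Z,\bar e\>e$. Comparing with the $U$-component of
$\bp^h\p^hZ-\p^h\bp^hZ$ gives $\bar DS=\<Z,e\>\bar e-2\<Z,\bar e\>e$. That is,
\[
ip\,\bar D\chi+\mu_{\bar z}Z=\<a,e\>\bar e-2\<Z,\bar e\>e,\qquad
p=\<a,a\>+2\<a,e\>w.
\]
The $\bar e$-components force $\<a,e\>=0$, so $p$ is a function on $L$. Put
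$\kappa=\<e,\bar e\>$, and let $\Pi\subset U$ be the plane orthogonal to $e$.
The coefficient of $w$ gives $\mu_{\bar z}=-2\kappa$, and then
$ip\,\bar D\chi=2\kappa Z^\Pi$.

The coefficients of $w$ in $S$ and in $\bar DZ$ give
\[
De=(\mu-\<W,\p\bar W\>)e,\qquad\bar De=-\<W,\bp\bar W\>e.
\]
Hence $\kappa_z=\mu\kappa$, and $\Pi$ is parallel in $U$. Being orthogonal to
the image of $B$, it is a fixed plane of $\R^{n+2}$. The maps $f=F^\Pi$ and
$\psi=\chi^\Pi$ are defined on $L$ and satisfy
\[
p=\<f_z,f_z\>,\qquad f_{zz}=ip\psi+\mu f_z,\qquad
\psi_{\bar z}=\frac{2\kappa}{ip}f_z.
\]
Thus $p_z=2ip\<\psi,f_z\>+2\mu p$, and
\[
\psi_{z\bar z}=2\kappa\Big(\psi-\frac{2\<\psi,f_z\>}{p}f_z\Big).
\]
The left-hand side is real, and $f_z,f_{\bar z}$ is a basis of
$\Pi\otimes\C$. So $\<\psi,f_z\>=0$ and $\psi=0$. This contradicts
$\psi_{\bar z}\neq0$.
\end{proof}

The first part of the next proof parallels the result in \cite{II1} that
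austere fourfolds of type A and normal rank at least two are Kaehler.

\begin{lemma}
Case 5 does not occur.
\end{lemma}

\begin{proof}
Define $r>0$ by $2\tau=1/r-r$, and put
\[
P_1=\frac{\ep+irW}{\sqrt{1+r^2}},\qquad
P_2=\frac{r\bar\ep+i\bar W}{\sqrt{1+r^2}}.
\]
These form a unitary frame of an isotropic bundle $T'$ with
$\Delta^\perp\otimes\C=T'\oplus\bar T'$. A direct computation gives
\[
\al(P_j,\bar P_k)=0,\quad\al(P_1,P_1)=i\nu/r,\quad\al(P_1,P_2)=i\eta,\quad
\al(P_2,P_2)=ir\bar\nu.
\]
In terms of the one-forms $\gamma=\<\nabla P_1,P_2\>$ and
$\bar\gamma=\<\nabla\bar P_1,\bar P_2\>$, we obtain
\begin{gather*}
(\nabla\al)(P_1,\bar P_1)=-(\nabla\al)(P_2,\bar P_2)
=i(\gamma-\bar\gamma)\eta,\\
(\nabla\al)(P_1,\bar P_2)=i(r\gamma+\bar\gamma/r)\nu,\qquad
(\nabla\al)(P_2,\bar P_1)=-i(\gamma/r+r\bar\gamma)\bar\nu.
\end{gather*}
Any two of $\nu,\bar\nu,\eta$ are independent. So the Codazzi equations
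$(\nabla_{P_1}\al)(P_2,\bar P_l)=(\nabla_{P_2}\al)(P_1,\bar P_l)$, $l=1,2$,
yield $\gamma=\bar\gamma=0$ on $T'$.

For a real section $u$ of $\Delta$, put $c_{jk}=\<\nabla_{P_j}u,P_k\>$. The
Codazzi equation gives
\[
(\nabla_u\al)(P_j,\bar P_l)=-\sum_kc_{jk}\al(\bar P_k,\bar P_l).
\]
For $j=1$ this says that $c_{11}=0$ and
$c_{12}=(\gamma-\bar\gamma)(u)=(\gamma+\bar\gamma/r^2)(u)$. Hence
$\gamma(u)=c_{12}=0$. Then $j=l=2$ gives $c_{21}=c_{22}=0$. We have shown that
$\nabla_{P_j}P_k\in T'$, so $\<R(P_1,P_2)P_2,P_1\>=0$. By the Gauss equation,
$\<\nu,\bar\nu\>=\<\eta,\eta\>$.

Identify $V^1$ with $\Hc$ by the isometry taking $W$ to $\ep$. Since $\eta$ is
real, $b$ becomes a symmetric form, and
$\det\<b,\xi\>=\<\eta,\xi\>^2-|\<\nu,\xi\>|^2$. This quadratic form in $\xi$
is nonzero, and we have just seen that it is traceless. Its two null lines are
therefore orthogonal. So $b=\theta_1^2\xi_1+\theta_2^2\xi_2$ for an
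orthonormal normal frame $\xi_1,\xi_2$ and independent covectors
$\theta_1,\theta_2$. Regard $\theta_j$ also as a covector on $V$ that vanishes
on $\Delta$. By (O), $\xi_j$ is constant in the directions of
$\ker\theta_j\subset V$. Hence the form
$\<d\xi_1,\xi_2\>=-\<\xi_1,d\xi_2\>$ vanishes on
$\ker\theta_1+\ker\theta_2=V$. By the Ricci equation,
\[
\<A_{\xi_1}w,A_{\xi_2}w'\>=\theta_1(w)\theta_2(w')\<\theta_1,\theta_2\>
\]
is symmetric in $w,w'\in V$, so $\theta_1\perp\theta_2$. Then
$\theta_2(\ep)/\theta_1(\ep)$ is imaginary, and
$\nu=\theta_1(\ep)^2\xi_1+\theta_2(\ep)^2\xi_2$ is a multiple of a real
vector. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Only Cases 1 and 2 remain. Write $Bw=(C_w,b_w)$ with respect to
$U=\Hc\oplus\Nc$, so that $C_wX=(\nabla_Xw)^{\Hc}$.

Assume Case 1, so that $\al(\bar\ep,W)=0$. For $w\in V\otimes\C$ we have
$\nabla_w\bar\ep\in\C\bar\ep$ and $\nabla_wW\in\C W\oplus(\Delta\otimes\C)$.
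Hence $(\nabla_w\al)(\bar\ep,W)=0$, and the Codazzi equation gives
\[
b(C_w\bar\ep,W)+b(C_W\bar\ep,w)=0.
\]
Take in turn $w=W$, $w=\bar W$ and $w\in\Delta$, and use
$\nu\wedge\bar\nu\neq0$. We obtain $C_w\bar\ep\in\C\bar\ep$ for all $w$. The
derivative of $\mathsf g$ in the direction of a real $w$ is $C_w+C_w^t$, so
the conformal class of $\mathsf g$ is constant along the rulings.

Let $z$ be a complex coordinate for this conformal class, with $\p=\p/\p z$
proportional to $\ep$. The vectors $Z=Z_v\p$ are isotropic for all $v$, so
$E=\Ac\p$ is isotropic. It has rank two because $b\neq0$. Thus
$U\otimes\C=E\oplus\bar E$, and (a) and (c) hold. The real vector $D_{\bp}Z$
is tangent because $\al(\ep,\bar\ep)=0$. It is orthogonal to $Z$ because
$\<Z,Z\>=0$. So it vanishes, and $\bp E\subset E\oplus(V\otimes\C)$. Consider
the quadratic form $q(e)=\<(\bp e)^V,(\bp e)^V\>$ on $E$. If $\<e,\bar Z\>=0$,
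then $\xi=e+\bar e$ is normal at $v$ and $q(e)=G_\xi(\bp,\bp)=0$. As $v$
varies, this happens for infinitely many lines of $E$. Hence $q=0$, which
gives (b). So we are in case (i).

Assume Case 2, so that $\al(\Hc,\Hc)=0$. Fix vector fields $X,Y$ on $L$ and
take a given point as the origin of its ruling. There $D_XZY=Z_0\Gamma$ for
some $\Gamma\in T$. The function $R_v=D_XZY-Z_v\Gamma$ is linear in $v$ and
lies in $\im Z_v$ for small $v$. Write $R_w=(R',R'')$. The condition
$R_w\in\im Z_{tw}$ reads $R''=t\,b_w(I+tC_w)^{-1}R'$, so $R''=0$ and
$b_wR'=0$. A linear space of singular $2\times2$ matrices has a common kernel
or a common image line. By Lemma \ref{onto}, $b_w$ is therefore invertible for
generic $w$, and $R=0$. In view of \eqref{sym}, there is thus a torsion-free
connection $\nabla'$ on $L$ with
\begin{equation}\label{tg}
D_XZY=Z\nabla'_XY.
\end{equation}

The affine $(n-2)$-planes of $\R^{n+2}$ form a symmetric space whose symmetry
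at a plane $P$ is the reflection in $P$. Its tangent vectors at $P$ are the
Killing fields reversed by that reflection. By restriction, these are the
affine maps from $P$ to its normal space. The canonical connection is induced
by moving the points of $P$ orthogonally to $P$ and transporting normal
vectors in parallel. The rulings define an immersion of $L$ into this space
with differential $Z$, and \eqref{tg} says that it is totally geodesic. A
totally geodesic submanifold through $P$ is locally $\exp(\mathfrak m)P$,
where its tangent space satisfies
$[[\mathfrak m,\mathfrak m],\mathfrak m]\subset\mathfrak m$; see
\cite[Ch.~XI, \S4]{KN}. So we are in case (ii).

Suppose in addition that the rulings are complete. Then $Z_v$ is injective for
every $v$, that is, no nonzero $K\in\mathfrak m$ vanishes at a point of $P$.
Let $K_1,K_2$ be a basis of $\mathfrak m$. Their linear parts
$\Omega_1,\Omega_2$ exchange $V$ and $U$, and they are independent by Lemma
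\ref{onto}. If $[\Omega_1,\Omega_2]\neq0$, then the Lie algebra
$\mathfrak m\oplus\R[K_1,K_2]$ embeds in $\mathfrak{so}(n+2)$, so it is
$\mathfrak{so}(3)$. Its set of common zeros is then a nonempty affine subspace
invariant under the reflection in $P$. This set meets $P$, which is
impossible. Hence $[K_1,K_2]$ is a constant field, and it lies in
$\im\Omega_1+\im\Omega_2$. Its bracket with $K_j$ is a constant field in
$\mathfrak m$, hence zero, so it also lies in $\ker\Omega_1\cap\ker\Omega_2$.
Therefore $[K_1,K_2]=0$.

For a suitable origin in $P$, we can now write $\R^{n+2}=\R^l\times\C^r$ so
that each $K\in\mathfrak m$ acts by a translation $\ell(K)$ normal to $P$ on
$\R^l$, and by $\operatorname{diag}(i\theta_1(K),\dots,i\theta_r(K))$ on
$\C^r$, with $P\cap\C^r=\R^r$. The map $\ell$ is injective because no
$K\neq0$ vanishes at the origin. So $\dim U=4$ gives $r\leq2$. Since
$\Omega_1,\Omega_2$ are independent, $r=2$ and $\theta_1,\theta_2$ are
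coordinates on $\mathfrak m$. This is \eqref{double}.
\end{proof}

To recover the converse in \cite{DV2}, let $g$ be a substantial totally
geodesic cross section orthogonal to the rulings, and take $c=g$. Then $g$ is
minimal with second fundamental form $\al|_{\Hc\times\Hc}$, so (ii) is
excluded. In case (i) we have $g_z\in E$, and the second derivatives of $g$
lie in $U\otimes\C$. Hence the image of $B_\p$ is the line $\C e\subset E$
with $\<g_z,\bar e\>=0$. By \eqref{harm}, $D_{\bp}e\in\C e$, so
$\<g_{zz},\bar e\>=-\<g_z,\p\bar e\>=0$. Thus $g_{zz}$ lies in the maximal
isotropic subspace $\spa\{g_z,\bar e\}$ of $U\otimes\C$. It follows that $U$
is the second osculating space of $g$. The $V$-component of $g_{zzz}$ is a
multiple of $(\p\bar e)^V$, which is isotropic by (b). So $g$ is $2$-isotropic
and $F=F_g$.
\vspace{1ex}

In the remaining proofs, $\nu$ is an isotropic normal vector, that is, a
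multiple of $\xi+i\eta$ for an orthonormal normal frame $\xi,\eta$. The
equation $A_\nu^2=0$ means that $A_\xi^2=A_\eta^2$ and
$A_\xi A_\eta=-A_\eta A_\xi$. Equivalently, all unit normals give the same
square. This implies austerity, since $A_\eta$ is then invertible on
$\Delta^\perp$ and conjugates $A_\xi$ to $-A_\xi$. Note also that a vector
orthogonal to $\nu$ differs from its tangent component by a multiple of $\nu$.

\begin{proof}[Proof of Theorem \ref{main3}]
By \eqref{nu}, we have $\<\nu,\nu\>=0$ and $\<d\nu,d\nu\>=4\<d\phi,d\phi\>$.
Moreover $\nu^1-i\nu^2=2$, where superscripts denote coordinates. So
$\nu,\nu_1,\dots,\nu_d$ are independent and span an isotropic space. Hence
\eqref{env} consists of $2d+2$ independent real equations for $x$, and it
defines an affine bundle over $L$ of total dimension $n$. On this bundle,
\[
\<dx,\nu\>=0,\qquad
\<dx,\nu_j\>+\sum_k\big(\<x,\nu_{jk}\>-h_{jk}\big)dz_k=0.
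\]
Thus $x$ is an immersion exactly on $M_{\phi,h}$, and $\nu$ is an isotropic
normal. The operator $-A_\nu$ is the tangent component of $\sum_j\nu_jdz_j$.
Its image is isotropic, so $A_\nu^2=0$. Its real kernel is $\ker dz$, so the
rank is $2d$.

Conversely, let $F$ have constant rank $\rho>0$ and satisfy $A_\nu^2=0$. The
Gauss map $[\nu]$ into the complex quadric has differential $-A_\nu$. The
space $A_\nu(TM)$ has real dimension $\rho$. It lies in
$A_\nu(TM\otimes\C)$, which is an isotropic subspace of
$\Delta^\perp\otimes\C$ and so has real dimension at most $\rho$. The two
spaces therefore coincide. Hence the Gauss map is locally a submersion onto a
submanifold $L$ with complex isotropic tangent spaces. In particular, $L$ is a
complex submanifold of complex dimension $d=\rho/2$.

After a rotation we may normalize $\nu^1-i\nu^2=2$. Then $\nu$ has the form
\eqref{nu} for a holomorphic immersion $\phi$ of $L$ with
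$\<d\phi,d\phi\>=0$. The function $h=\<F,\nu\>$ satisfies
$dh=\sum_j\<F,\nu_j\>dz_j$. So it descends to a holomorphic function on $L$,
and $x=F$ solves \eqref{env}. The map $([\nu],F)$ is an immersion into the
$n$-dimensional bundle defined by \eqref{env}, hence a local diffeomorphism.
Its image lies in $M_{\phi,h}$ because $F$ is an immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Since $m\geq5$, the numbers $j(m-1-j)$ for $0\leq j\leq m-1$ take at least
three values. Hence there are nonzero constants $\gamma_j=\gamma_{m-1-j}$ with
\[
\sum_j\gamma_j=\sum_jj(m-1-j)\gamma_j=0.
\]
Choose a basis $f_0,\dots,f_{m-1}$ of $\C^m$ with
$\<f_j,f_k\>=\gamma_j\delta_{j+k,m-1}$. Then $a(\zeta)=\sum_j\zeta^jf_j$ has
the required properties.

For any $a$ and $h$ as in the statement, let
$\Phi=\<y,a(\zeta_1)\>-h(\zeta_1)-\sum_{j\geq2}\zeta_j^2$. Put
$\Phi_j=\p\Phi/\p\zeta_j$ and $e_j=\operatorname{grad}\zeta_j$. The gradient
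$\nu=a+\sum_j\Phi_je_j$ of $\Phi$ is nonzero and isotropic, so $\Phi$ is a
submersion onto $\C$. Thus $M=\Phi^{-1}(0)$ is properly embedded. It is an
affine bundle over $\C^d$, hence diffeomorphic to $\R^n$.

The vectors $\nu,a',e_1,\dots,e_d$ are independent and span an isotropic
space. So the tangent components of $a',e_1,\dots,e_d$ are independent and
span an isotropic space as well. It follows that
$(\zeta,\Phi_1)\colon M\to\C^{d+1}$ is a submersion. From
\[
d\nu=a'\,d\zeta_1+e_1\,d\Phi_1-2\sum_{j\geq2}e_j\,d\zeta_j
\]
we obtain $A_\nu^2=0$ and $\Delta=\ker d(\zeta,\Phi_1)$. Hence $M$ is austere
of rank $2d+2=\rho$.

The images of $A_\nu$ and $A_{\bar\nu}$ meet only at zero. By the Gauss
equation, $R(X,Y)=0$ is therefore equivalent to
$A_\nu X\otimes A_{\bar\nu}Y=A_\nu Y\otimes A_{\bar\nu}X$. Thus, for complex
tangent vectors,
\begin{equation}\label{flat}
R(X,Y)=0,\quad A_\nu Y\neq0\neq A_{\bar\nu}Y\quad\Longrightarrow\quad
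X\in\C Y+\Delta\otimes\C.
\end{equation}

Suppose that an open subset is Kaehler, with $(1,0)$-bundle $T'$. Then
$R(T',T')=0$. If neither $A_\nu$ nor $A_{\bar\nu}$ vanished on $T'$, then
\eqref{flat} would give $\rho\leq2$. So, after conjugating $T'$ if necessary,
$A_\nu T'=0$ on an open set. Then $\im A_\nu\subset T'$ and
$\al(TM,T')\subset\C\nu$. Hence the isotropic space $T'\oplus\C\nu$ is
constant. But at two points with first coordinates $\zeta_1$ and
$\tilde\zeta_1$, the product of the normals $\nu$ is
$\<a(\zeta_1),a(\tilde\zeta_1)\>$. This cannot vanish identically, since the
values of $a$ on any open set span $\C^m$.

Finally, suppose that an open subset is a nontrivial Riemannian product. By
minimality, $\Delta$ is the kernel of the Ricci tensor, so it splits along the
factors. Then \eqref{flat} shows that, on a smaller open set, one factor is
tangent to $\Delta$. Its tangent space is then constant in $\R^{n+2}$, so some
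fixed vector $(\zeta^0,y^0)\neq0$ is tangent to $M$ there. This means that
\[
\zeta^0_1\Phi_1-2\sum_{j\geq2}\zeta_j^0\zeta_j+\<y^0,a(\zeta_1)\>=0.
\]
Since $(\zeta,\Phi_1)$ is a submersion and the values of $a$ span $\C^m$, we
get $\zeta^0=0$ and $y^0=0$. This is a contradiction.
\end{proof}

\end{document}
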